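# Large-time behaviour of the discrete heat equation: amenability, sharp rates, and the exact condition on the source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadias, González-Camus, Miana and Pozo proved that solutions of the forced heat equation on $\mathbb Z$ are asymptotic in $\ell^p$ to their mass times the heat kernel. We determine the homogeneous networks on which this holds. For each $1<p\le\infty$ they are exactly the amenable ones, and we give a universal rate in terms of the return probability. For finite range and $2\le p<\infty$, the classical rate $t^{-1/2}$ holds if and only if the volume growth is polynomial. On polycyclic groups of exponential growth and on the lamplighter group, the sharp rate is $t^{-1/3}$ for $1<p\le2$ and for $p=\infty$. On networks of polynomial growth, including $\mathbb Z$, we find the necessary and sufficient size condition on the source, with a two-sided error estimate.

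## 1. Introduction

### 1.1 Setting

A *homogeneous network* is a countably infinite set $X$ with a symmetric, stochastic, irreducible matrix $P$, such that the permutations of $X$ preserving $P$ act transitively. Examples are:

- simple random walk on a connected, locally finite, vertex-transitive graph;
- $P(x,y)=\mu(x^{-1}y)$, where $\mu$ is any symmetric generating probability measure on a countable group.

The network is *amenable* if $\|P\|_{\ell^2\to\ell^2}=1$. For groups this is the usual notion, by Kesten's theorem [Ke].

Fix $o\in X$ and write
$$\Delta=P-I,\qquad S_t=e^{t\Delta},\qquad h_t^x=S_t\delta_x,\qquad h_t=h_t^o,$$
$$N_p(t)=\|h_t\|_p,\qquad k(t)=h_t(o),\qquad L(t)=-\log k(t).$$
For $f\in\ell^1$ and $g\in L^1(0,\infty;\ell^1)$, the solution of $\partial_tu=\Delta u+g$, $u(0)=f$, and its final mass are
$$u(t)=S_tf+\int_0^tS_{t-s}g(s)\,ds,\qquad M=\sum_yf(y)+\int_0^\infty\sum_yg(s,y)\,ds .$$
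We study the relative error
$$E_p(t)=\frac{\|u(t)-Mh_t\|_p}{N_p(t)}.$$
On $\mathbb Z$ one has $N_p(t)\asymp t^{-\frac12(1-1/p)}$. So, up to constants and a factor 2 in time, this is the quantity studied in [AGMP].

Unless stated otherwise, constants $c,C$ depend only on the network and on $p$. The symbol $\asymp$ denotes two-sided bounds for large $t$.

### 1.2 Previous results

The main theorem of [AGMP] (Theorem 6.1 there) concerns $\mathbb Z$ and $1\le p\le\infty$. It states:

1. $E_p(t)\to0$ if $f\in\ell^1$ and $\|g(s)\|_1\le K(1+s)^{-\gamma}$ for some $\gamma>1$.
2. $E_p(t)=O(t^{-1/2})$ if $g=0$ and $\sum|n||f(n)|<\infty$.

For $g=0$, Chen and Li [CL] extended this to $\mathbb Z^d$ and to fractional Laplacians. They proved that their first-moment rates are optimal, and that there is no rate for general $f\in\ell^1$.

On homogeneous trees and affine buildings the statement changes. Papageorgiou [Pa] and Papageorgiou–Trojan [PT] showed that $M$ must be replaced there by a function depending on $p$. For continuous counterparts see [Va, GPZ], and [DK] for equations with a source.

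For random walks on groups with $g=0$, classical theory answers the qualitative question for three exponents.

- For $p=1$, convergence for all $f$ is equivalent to the Liouville property: all bounded harmonic functions are constant (Derriennic [De], Kaimanovich–Vershik [KV]).
- For $p=2$, and hence for $p=\infty$, convergence on amenable groups amounts to Avez's ratio limit theorem [Av].

The remaining exponents do not follow by interpolation. The normalisation $N_p$ is only bounded above by the geometric mean of the endpoint norms. Moreover, the endpoint $p=1$ is false on some amenable groups.

### 1.3 Results

Define an invariant pseudometric, bounded by 2, by
$$d_{p,t}(x,y)=\|h_t^x-h_t^y\|_p/N_p(t).$$
Put $r=2$ if $1<p\le2$ or $p=\infty$, and $r=p$ if $2<p<\infty$. Throughout, $a$ denotes a nonnegative function in $L^1(0,\infty)$.

**Theorem A.** *Let $(X,P)$ be a homogeneous network and let $1<p\le\infty$.*

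1. *For all $t>0$, with $C_p$ depending only on $p$,*
$$\sum_yP(o,y)\,d_{p,t}(o,y)^r\le C_p\,\frac{L(t)}t. \tag{1}$$
2. *With $g=0$, we have $E_p(t)\to0$ for every $f\in\ell^1$ if and only if the network is amenable. In the nonamenable case no other multiple of $h_t$ works either: there are a finite set $Y$ and $c>0$ such that, for all $t>0$,*
$$\max_{y\in Y}\ \inf_{m\in\mathbb R}\|h_t^y-mh_t\|_p\ge cN_p(t).$$
3. *On an amenable network, $E_p(t)\to0$ whenever $f\in\ell^1$, $\|g(s)\|_1\le a(s)$ and*
$$\lim_{T\to\infty}\limsup_{t\to\infty}\int_T^ta(s)\frac{N_p(t-s)}{N_p(t)}\,ds=0. \tag{2}$$
*Condition (2) holds if $\int_0^\infty a/N_p<\infty$. For $p=\infty$ and $g=a\delta_o$ it is also necessary.*

No assumption on moments, volume growth or curvature is made. For example, simple random walk on $\mathbb Z_2\wr\mathbb Z^3$ is amenable and not Liouville [KV]. On this group the convergence therefore holds for every $p>1$ and fails for $p=1$.

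Now suppose that $P$ has *finite range*, meaning that $P(o,\cdot)$ is finitely supported. Write $x\sim y$ if $P(x,y)>0$. Let $|y|$ be the graph distance from $o$, and let $V(R)=\#\{y:|y|\le R\}$. Set
$$\rho_p(t)=\max_{y\sim o}d_{p,t}(o,y).$$
By the triangle inequality, $\rho_p(t)$ is the best constant in
$$E_p(t)\le\rho_p(t)\sum_y|y||f(y)|\qquad(g=0).$$
So it is the optimal rate in the second part of the theorem of [AGMP].

**Theorem B.** *Let $P$ have finite range.*

1. *For $1<p\le\infty$ we have $\rho_p(t)\le C(L(t)/t)^{1/r}$. Moreover $\rho_2(t)\asymp L'(2t)^{1/2}$. If $L(t)\asymp t^\beta$ with $0<\beta<1$, then $\rho_2(t)\asymp t^{-(1-\beta)/2}$.*
2. *The following are equivalent:*
   - *(i) $V$ grows at most polynomially;*
   - *(ii) $\rho_p(t)\asymp t^{-1/2}$ for every $p\in[1,\infty]$;*
   - *(iii) $\rho_p(t)=O(t^{-1/2})$ for some $p\in[2,\infty)$.*
3. *Suppose that $V$ grows exponentially and $L(t)=O(t^{1/3})$. Then $\rho_p(t)\asymp t^{-1/3}$ for $1<p\le2$ and for $p=\infty$. The lower bound holds for all $p>1$.*

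The hypotheses of part 3 hold for polycyclic groups of exponential growth [Al], for $\mathbb Z_2\wr\mathbb Z$ [PS], and for the Baumslag–Solitar groups $BS(1,n)$, $n\ge2$ [CGP]. On $\mathbb Z_2\wr\mathbb Z^d$ one has $L(t)\asymp t^{d/(d+2)}$ [PS], so $\rho_2(t)\asymp t^{-1/(d+2)}$. These references estimate $P^{2n}(o,o)$, and inequality (5) below transfers their bounds to continuous time.

If the growth is polynomial, then $V(R)\asymp R^D$ for an integer $D\ge1$ (see §4). For $1\le p\le\infty$ put
$$\alpha=\frac D2\Big(1-\frac1p\Big),\qquad q=\begin{cases}p,&p<\infty,\\1,&p=\infty.\end{cases}$$
For $t\ge1$ and $j\ge0$ let $J_j=\{s\in[t/2,t]:2^j\le1+t-s<2^{j+1}\}$, and define
$$W(t)=t^\alpha\bigg(\sum_{j\ge0}\Big(2^{-j\alpha}\int_{J_j}a\Big)^q\bigg)^{1/q},\qquad Z(t)=\int_0^\infty a(s)\min\Big(1,\frac st\Big)ds .$$

**Theorem C.** *Let $P$ have finite range and polynomial growth, and let $1\le p\le\infty$. The constants below do not depend on $a$, $f$, $g$ or $t\ge1$.*

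1. *Suppose $\|g(s)\|_1\le a(s)$, and put $\omega(y)=|f(y)|+\int_0^\infty|g(s,y)|\,ds$. Then*
$$E_p(t)\le C\Big(\sum_y\omega(y)\min\big(1,|y|/\sqrt t\,\big)+Z(t)+W(t)\Big).$$
2. *If $f=0$ and $g=a\delta_o$, then*
$$c\,(Z(t)+W(t))\le E_p(t)\le C\,(Z(t)+W(t)).$$
3. *We have $E_p(t)\to0$ for all $f\in\ell^1$ and all $g$ with $\|g(s)\|_1\le a(s)$ if and only if $W(t)\to0$.*

This strengthens the theorem of [AGMP] on $\mathbb Z$ itself.

**Corollary D.**

1. *On $\mathbb Z$, $E_p(t)\to0$ whenever $\|g(s)\|_1$ is integrable and $O(1/s)$. For $p>1$, integrability alone does not suffice.*
2. *On $\mathbb Z$, suppose $\|g(s)\|_1\le K(1+s)^{-\gamma}$ with $\gamma>1$, and $\sum|y|\omega(y)<\infty$. Then $E_p(t)=O(t^{-\min(1/2,\gamma-1)})$. The exponent is optimal for every $\gamma$ and $p$.*
3. *Under polynomial growth of degree $D$, the bound $\|g(s)\|_1\le(1+s)^{-\gamma}$ with $\gamma>1$ guarantees $E_p(t)\to0$ if and only if $\gamma>\frac D2(1-\frac1p)$.*

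To my knowledge these results are new, with two exceptions. One is the cases recalled in §1.2, including the elementary Hilbert space estimates for $p=2,\infty$. The other is the gradient bound behind (i)$\Rightarrow$(ii) in Theorem B, which for groups goes back to [HS].

I do not determine the exact order of $\rho_p$ for $2<p<\infty$ in Theorem B(3).

## 2. The main inequality

### 2.1 Elementary facts

The operator $S_t$ is symmetric, positive and mass preserving, and it contracts every $\ell^p$. Hence $N_p$ is nonincreasing. By transitivity, $\|h_t^x\|_p=N_p(t)$ for all $x$. We have
$$\|S_tw\|_p\le N_p(t)\|w\|_1,\qquad N_p(t+s)\ge N_p(t)N_p(s),\qquad N_\infty(2t)=k(2t)=N_2(t)^2. \tag{3}$$
The first relation is Minkowski's inequality. The second follows from $\big(\sum_yh_s(y)h_t^y(z)\big)^p\ge\sum_yh_s(y)^ph_t^y(z)^p$, and by a limit for $p=\infty$. The third follows from $h_{2t}^x(z)=\langle h_t^x,h_t^z\rangle$ and Cauchy–Schwarz.

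Since $\Delta$ commutes with $S_t$,
$$\partial_th_t=\Delta h_t=\sum_yP(o,y)(h_t^y-h_t). \tag{4}$$

All the vectors $\delta_x$ have the same spectral measure $\sigma$ for $P$, so $\operatorname{supp}\sigma$ is the spectrum of $P$. Its maximum is $\|P\|_{2\to2}$, because $P$ has nonnegative entries. From $k(t)=\int e^{-t(1-\xi)}d\sigma(\xi)$ we see that $k$ is convex and decreasing, that $L$ is concave with $L(0)=0$, and that
$$L'(t)\ge1-\|P\|_{2\to2}=\lim_{s\to\infty}L(s)/s .$$
In particular, the network is amenable if and only if $L(t)/t\to0$.

We also have
$$c\,P^{2\lfloor t\rfloor}(o,o)\le k(t)\le P^{2\lfloor t/4\rfloor}(o,o)+e^{-t/2}. \tag{5}$$
For the lower bound, keep the even terms $n\le2t$ in $k(t)=e^{-t}\sum_n t^nP^n(o,o)/n!$ and use that $P^{2n}(o,o)$ is nonincreasing. For the upper bound, use $e^{-2(1-\xi)}\le\xi$ on $[1/2,1]$.

### 2.2 A pointwise bound on the time derivative

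Sağlam [Sa] proved that $\langle v,S^nw\rangle^{1/n}$ is nondecreasing along $n$ of fixed parity, for symmetric nonnegative matrices $S$ and nonnegative unit vectors $v,w$. The next lemma is the continuous-time form of his theorem. We give a short direct proof.

**Lemma 1.** *For all $x,z\in X$ and $t>0$,*
$$t\,\partial_th_t^x(z)\ge h_t^x(z)\log h_t^x(z).$$

*Proof.* Let $\Omega$ be a finite connected set containing $x$ and $z$. Put $Q=P|_{\Omega\times\Omega}-I$ and $m(t)=\langle e^{tQ}\delta_x,\delta_z\rangle$. Fix $t$. For $0<s<t$, the functions $\varphi=e^{sQ}\delta_x$ and $\psi=e^{(t-s)Q}\delta_z$ are strictly positive on $\Omega$. Set
$$\theta=\varphi/\psi,\qquad\Theta(s)=\sum_\Omega\varphi\psi\log\theta .$$
Then $\Theta(0+)=-m(t)\log m(t)$ and $\Theta(t-)=m(t)\log m(t)$. Differentiating,
$$\Theta'(s)=\sum_\Omega(\psi\,Q\varphi-\varphi\,Q\psi)\log\theta+\sum_\Omega(\psi\,Q\varphi+\varphi\,Q\psi).$$
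The second sum equals $2m'(t)$. By the symmetry of $P$, the first equals
$$-\frac12\sum_{v,w\in\Omega}P(v,w)\psi(v)\psi(w)\big(\theta(w)-\theta(v)\big)\big(\log\theta(w)-\log\theta(v)\big)\le0 .$$
Integrating over $s$ gives $m(t)\log m(t)\le tm'(t)$. Equivalently, $t^{-1}\log m(t)$ is nondecreasing.

As $\Omega$ increases to $X$, the exponential series shows that $m(t)$ increases to $h_t^x(z)$. Hence $t^{-1}\log h_t^x(z)$ is nondecreasing, and differentiating gives the claim. ∎

For $1<p<\infty$, the map $t\mapsto h_t\in\ell^p$ is smooth and $\|\cdot\|_p^p$ is $C^1$. So we may define $\lambda_p(t)=-N_p'(t)/N_p(t)$. By (3), $\lambda_2(t)=L'(2t)$.

**Lemma 2.** *For $1<p<\infty$ and $t>0$, we have $\lambda_p(t)\le\frac p{p-1}\,\frac{L(t)}t$.*

*Proof.* Let $\nu$ be the probability measure $h_t^p/N_p(t)^p$. By Lemma 1 and Jensen's inequality,
$$t\lambda_p(t)=-\sum\nu\,\frac{t\,\partial_th_t}{h_t}\le\frac1{p-1}\sum\nu\log h_t^{1-p}\le\frac1{p-1}\log\sum\nu\,h_t^{1-p}=\frac p{p-1}\log\frac1{N_p(t)} .$$
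Finally, $N_p(t)\ge k(t)$. ∎

### 2.3 From time decay to spatial invariance

The next lemma is an $\ell^p$ analogue of the classical bound on total variation by entropy increments [KV, EK, BDKY]. Indeed, $\frac p{p-1}\lambda_p$ is the derivative of the Rényi entropy of $h_t$. Rényi entropies of random walks are studied in [GPT].

**Lemma 3.** *For $1<p<\infty$,*
$$\sum_yP(o,y)\,d_{p,t}(o,y)^r\le C_p\lambda_p(t).$$
*For $p=2$ the left side equals $2\lambda_2(t)$. For $2\le p<\infty$ we also have*
$$\lambda_p(t)\le(p-1)\sum_yP(o,y)\,d_{p,t}(o,y)^2. \tag{6}$$

*Proof.* The functions $\phi_y=h_t^y/N_p(t)$ are nonnegative unit vectors of $\ell^p$, and $\phi_o^{p-1}$ is a unit vector of the dual space. Put $\varepsilon_y=1-\langle\phi_y,\phi_o^{p-1}\rangle\in[0,1]$ and $d=\|\phi_y-\phi_o\|_p$. By (4),
$$\lambda_p(t)=\sum_yP(o,y)\,\varepsilon_y .$$
Pairing with $\phi_o^{p-1}$ gives $\|(\phi_o+\phi_y)/2\|_p\ge1-\varepsilon_y/2$.

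For $p\le2$, the uniform convexity inequality of [BCL] reads
$$\|(\phi_o+\phi_y)/2\|_p^2+(p-1)(d/2)^2\le1 .$$
Hence $d^2\le4\varepsilon_y/(p-1)$. For $p\ge2$, Clarkson's inequality reads
$$\|(\phi_o+\phi_y)/2\|_p^p+(d/2)^p\le1 .$$
Hence $d^p\le p2^{p-1}\varepsilon_y$. For $p=2$ we have exactly $d^2=2\varepsilon_y$. This proves the first two claims.

For $p\ge2$ and $A,B\ge0$, Taylor's formula gives
$$B^p-A^p-pA^{p-1}(B-A)\le\tfrac12p(p-1)\max(A,B)^{p-2}(B-A)^2 .$$
Take $A=\phi_o(z)$ and $B=\phi_y(z)$, and sum over $z$. The left side sums to $p\varepsilon_y$. Since $\|\max(\phi_o,\phi_y)\|_p^p\le2$, Hölder's inequality bounds the right side by $p(p-1)d^2$. This gives (6). ∎

## 3. Proof of Theorem A

**Part 1.** For $p<\infty$, combine Lemmas 2 and 3. For $p=\infty$, (3) gives
$$|h_t^y(z)-h_t(z)|=|\langle h_{t/2}^y-h_{t/2},\,h_{t/2}^z\rangle|\le d_{2,t/2}(o,y)\,N_\infty(t).$$
So the left side of (1) is at most $2\lambda_2(t/2)=2L'(t)\le2L(t)/t$.

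**Part 2.** Suppose the network is amenable. By (1) and transitivity, $d_{p,t}(x,y)\to0$ whenever $P(x,y)>0$. By irreducibility and the triangle inequality, this holds for all $x,y$. Since $d_{p,t}\le2$, dominated convergence gives
$$E_p(t)\le\sum_y|f(y)|\,d_{p,t}(o,y)\to0 .$$

Now suppose it is not amenable. Then there is $\kappa>0$ with $\|\Delta h_t\|_p\ge\kappa N_p(t)$ for all $t$. For $p<\infty$, this holds because $\|P\|_{p\to p}<1$ by the Riesz–Thorin theorem. For $p=\infty$, use $|\Delta h_t(o)|=L'(t)k(t)$.

By (4), $\sum_yP(o,y)d_{p,t}(o,y)\ge\kappa$. Choose a finite set $Y$ with $\sum_{y\notin Y}P(o,y)\le\kappa/4$. Then $\max_{y\in Y}d_{p,t}(o,y)\ge\kappa/2$ for all $t$. In particular, convergence fails for some $f=\delta_y$ with $y\in Y$.

It remains to check that $\|\phi_y-m\phi_o\|_p\ge\frac12\|\phi_y-\phi_o\|_p$ for every real $m$, where $\phi_y=h_t^y/N_p(t)$. For $m\ge0$ this follows from $|1-m|\le\|\phi_y-m\phi_o\|_p$. For $m<0$ the left side is at least 1.

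**Part 3.** By part 2 we may take $f=0$. With $m(s)=\sum_yg(s,y)$,
$$u(t)-Mh_t=\int_0^tS_{t-s}\big(g(s)-m(s)h_s\big)\,ds-h_t\int_t^\infty m(s)\,ds .$$
The last term is $o(N_p(t))$. By (3),
$$\frac{\|S_{t-s}(g(s)-m(s)h_s)\|_p}{N_p(t)}\le2a(s)\frac{N_p(t-s)}{N_p(t)}\le\frac{2a(s)}{N_p(s)}. \tag{7}$$
The function $g(s)-m(s)h_s$ has mass zero. So for fixed $s$, part 2 shows that the numerator on the left is $o(N_p(t-s))$, hence $o(N_p(t))$. Dominated convergence on $[0,T]$ now gives
$$\limsup_{t\to\infty}E_p(t)\le2\limsup_{t\to\infty}\int_T^ta(s)\frac{N_p(t-s)}{N_p(t)}\,ds .$$
Letting $T\to\infty$ proves that (2) is sufficient. The last inequality in (7) shows that $\int a/N_p<\infty$ implies (2).

Conversely, let $p=\infty$ and $g=a\delta_o$, and suppose $E_\infty(t)\to0$. Evaluating at $o$ gives
$$\int_0^ta(s)\frac{k(t-s)}{k(t)}\,ds\to\int_0^\infty a .$$
Since $k(t-s)\ge k(t)$, the upper limit in (2) is at most $\int_T^\infty a$. So (2) holds. ∎

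## 4. Networks of polynomial growth

In this section $P$ has finite range and $V$ grows at most polynomially. We use two known results; see also [Wo, §§5 and 14].

- There is an integer $D\ge1$ with $c(1+R)^D\le V(R)\le C(1+R)^D$ for all $R\ge0$ (Gromov [Gr], Trofimov [Tr]).
- For all $n\ge0$, $P^n(o,z)\le C(1+n)^{-D/2}\exp\big(-c|z|^2/(1+n)\big)$ (Hebisch–Saloff-Coste [HS], Saloff-Coste [SC]).

Use $\frac{|z|^2}{1+n}\ge\frac{2|z|}{\sqrt{1+t}}-\frac{1+n}{1+t}$, and average over a Poisson variable $n$ of mean $t$. This gives
$$h_t(z)\le C(1+t)^{-D/2}\exp\big(-c|z|/\sqrt{1+t}\,\big).$$
Summing over annuli, we obtain, for a suitable constant $C_1$,
$$\sum_z\sqrt{h_t(z)}\le C(1+t)^{D/4},\qquad\sum_{|z|\le C_1\sqrt{1+t}}h_t(z)\ge\frac12. \tag{8}$$
Interpolation between $\ell^1$ and $\ell^\infty$ bounds $N_p$ from above, and (8) with Hölder's inequality bounds it from below:
$$c(1+t)^{-\alpha}\le N_p(t)\le C(1+t)^{-\alpha}\qquad(t\ge0). \tag{9}$$
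Since $k$ is convex, $\frac{k(t)-k(Kt)}{Kt}\le-k'(t)\le\frac{2k(t/2)}t$ for $K>1$. Fixing $K$ large and using (9) with $p=\infty$ gives
$$c\,t^{-D/2-1}\le-k'(t)\le C\,t^{-D/2-1}\qquad(t\ge1). \tag{10}$$

The next estimates are standard on groups. We include a proof that covers all transitive networks.

**Lemma 4.** *For $1\le p\le\infty$, $t>0$ and $x\sim y$,*
$$\|h_t^x-h_t^y\|_p\le Ct^{-1/2}N_p(t),\qquad\|\partial_th_t\|_p\le Ct^{-1}N_p(t).$$

*Proof.* It suffices to treat $p=1$ and $x=o$. The general case then follows by applying $S_{t/2}$ to the estimates at time $t/2$, using (3) and (9).

By (4), pointwise on $X$,
$$\partial_s\sqrt{h_s}=\sum_yP(o,y)\bigg[\sqrt{h_s^y}-\sqrt{h_s}+\frac{(\sqrt{h_s^y}-\sqrt{h_s})^2}{2\sqrt{h_s}}\bigg].$$
Integrate over $s\in[t/2,t]$ and sum over $X$. The first two terms in the bracket have finite sums by (8), and these sums are equal by transitivity. The left side contributes at most $C(1+t)^{D/4}$. Since $\sqrt{h_s}\le C(1+t)^{-D/4}$, we get, for $y\sim o$,
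$$\int_{t/2}^t\big\|\sqrt{h_s^y}-\sqrt{h_s}\big\|_2^2\,ds\le C .$$
For $s\le t$, contractivity and Cauchy–Schwarz give
$$\|h_t^y-h_t\|_1\le\|h_s^y-h_s\|_1\le2\big\|\sqrt{h_s^y}-\sqrt{h_s}\big\|_2 .$$
This proves the first estimate.

Next put $F(x,z)=\sum_wP(z,w)|h_t^x(z)-h_t^x(w)|$. By the symmetry of the heat kernel and the first estimate, $\sum_xF(x,z)\le Ct^{-1/2}$ for each $z$. Sum $F(x,z)$ over the pairs with $|x|\le R$ and $\operatorname{dist}(x,z)\le R$. By invariance,
$$V(R)\sum_{|z|\le R}F(o,z)\le V(2R)\,Ct^{-1/2}.$$
Letting $R\to\infty$ gives $\sum_zF(o,z)\le Ct^{-1/2}$. Finally,
$$\Delta h_{2t}=S_t\Delta h_t=\frac12\sum_{z,w}P(z,w)\big(h_t(w)-h_t(z)\big)\big(h_t^z-h_t^w\big).$$
Hence $\|\Delta h_{2t}\|_1\le Ct^{-1/2}\sum_zF(o,z)\le C/t$. ∎

## 5. Proof of Theorem B

The lower bounds use averaging over balls, an idea of Coulhon and Saloff-Coste [CS]. Note that $\rho_p(t)>0$, because $S_t$ is invertible.

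**Lemma 5.** *Let $P$ have finite range and let $1<p\le\infty$. If $R\rho_p(t)\le\frac12$, then $V(R)^{1-1/p}\le2/N_p(t)$.*

*Proof.* Let $w$ be the uniform probability measure on $\{|y|\le R\}$. Then $\|S_tw-h_t\|_p\le R\rho_p(t)N_p(t)\le N_p(t)/2$. Therefore
$$N_p(t)/2\le\|S_tw\|_p\le\|w\|_p=V(R)^{1/p-1}.\qquad∎$$

**Part 1.** The positive entries of $P$ are bounded below. So the upper bound follows from (1), and $\rho_2(t)^2\asymp L'(2t)$ follows from Lemma 3. By concavity,
$$\frac{L(Kt)-L(t)}{Kt}\le L'(t)\le\frac{L(t)}t\qquad(K>1).$$
If $L(t)\asymp t^\beta$, fixing $K$ large gives $L'(t)\asymp t^{\beta-1}$.

**Part 2.** Assume (i). Lemma 4 gives $\rho_p(t)\le Ct^{-1/2}$. For $p>1$, apply Lemma 5 with $R=1/(2\rho_p(t))$. By (9) it gives $R\le C\sqrt t$, which is the lower bound. For $p=1$, (3) and (9) give $\rho_2(2t)\le C\rho_1(t)$. So (ii) holds, and clearly (ii) implies (iii).

Assume (iii). By (6), $\lambda_p(t)\le C/t$ for $t\ge1$. Integrating gives $N_p(t)\ge ct^{-C}$. Lemma 5 with $R=c\sqrt t$ then gives $V(c\sqrt t)^{1-1/p}\le Ct^C$. This is (i).

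**Part 3.** The upper bounds follow from part 1. For the lower bound, apply Lemma 5 with $R=1/(2\rho_p(t))$. Since $V(R)\ge ce^{cR}$ and $N_p(t)\ge e^{-L(t)}$, we obtain
$$\rho_p(t)\ge\frac c{1+L(t)}\ge c\,t^{-1/3}\qquad(t\ge1).\qquad∎$$

## 6. Proofs of Theorem C and Corollary D

Fix $t\ge1$. Put $A_j=\int_{J_j}a$ and
$$v=\int_{t/2}^tS_{t-s}g(s)\,ds .$$

**Lemma 6.** *If $\|g(s)\|_1\le a(s)$, then $\|v\|_p\le Ct^{-\alpha}W(t)$. If $g=a\delta_o$, then also $\|v\|_p\ge ct^{-\alpha}W(t)$.*

*Proof.* Let $b=2^{D/2}$, so that $2^{-j\alpha}=b^{-j(1-1/p)}$. Write $v=\sum_jv_j$, where $v_j$ is the integral over $J_j$. By (3) and (9),
$$\|v_j\|_1\le A_j,\qquad\|v_j\|_\infty\le Cb^{-j}A_j .$$
This gives the upper bound for $p=1$ and $p=\infty$.

For $1<p<\infty$ we use the usual argument from real interpolation. Let $v^*(1)\ge v^*(2)\ge\dots$ be the decreasing rearrangement of $|v|$. Average $|v|$ over $n$ points where it is largest. For $b^i\le n<b^{i+1}$ this gives
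$$v^*(n)\le\sum_j\min\big(\|v_j\|_1/n,\ \|v_j\|_\infty\big)\le C\sum_jb^{-\max(i,j)}A_j .$$
There are at most $b^{i+1}$ such $n$. Hence
$$\|v\|_p^p\le C\sum_{i\ge0}\Big(\sum_{j\ge0}\kappa_{i-j}\,2^{-j\alpha}A_j\Big)^p,\qquad\kappa_l=b^{\,l/p-\max(l,0)} .$$
Since $1<p<\infty$, the sequence $\kappa$ is summable over $\mathbb Z$. Young's inequality gives the upper bound.

Now let $g=a\delta_o$. Then $v_j\ge0$. By (8), $v_j$ has mass at least $A_j/2$ in a ball of volume at most $Cb^j$. Hölder's inequality gives $\|v_j\|_p\ge c2^{-j\alpha}A_j$. For $p<\infty$ we conclude from $\|v\|_p^p\ge\sum_j\|v_j\|_p^p$. For $p=\infty$, use
$$v(o)=\int_{t/2}^ta(s)k(t-s)\,ds\ge c\sum_jb^{-j}A_j.\qquad∎$$

**Proof of Theorem C(1).** We have
$$u(t)-Mh_t-v=\sum_yf(y)(h_t^y-h_t)+\int_0^{t/2}\sum_yg(s,y)(h_{t-s}^y-h_t)\,ds-h_t\int_{t/2}^\infty\sum_yg(s,y)\,ds .$$
For $0\le s\le t/2$, Lemma 4 and (9) give
$$\|h_{t-s}^y-h_t\|_p\le CN_p(t)\big(\min(1,|y|/\sqrt t\,)+s/t\big).$$
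Also $\int_{t/2}^\infty a\le2Z(t)$. Therefore
$$\frac{\|u(t)-Mh_t-v\|_p}{N_p(t)}\le C\sum_y\omega(y)\min(1,|y|/\sqrt t\,)+CZ(t). \tag{11}$$
Lemma 6 completes the proof.

**Proof of Theorem C(2).** Here $\omega$ is supported at $o$, so the upper bound follows from part 1.

For the lower bound, write $Z(t)=Z_1+Z_2$, where $Z_1=\frac1t\int_0^ts\,a(s)\,ds$ and $Z_2=\int_t^\infty a$. These two terms enter the error with opposite signs. We separate them by testing against heat kernels at two different times. For $K\ge1$ put
$$I_K=\frac{\langle u(t)-Mh_t,\ h_{Kt}\rangle}{k((K+1)t)}=\int_0^ta(s)\bigg[\frac{k((K+1)t-s)}{k((K+1)t)}-1\bigg]ds-Z_2 .$$
By (9) and (10), the bracket lies between $c_0s/(Kt)$ and $C_0s/(Kt)$, where $0<c_0\le C_0$ do not depend on $K$ or $t$. Thus
$$\frac{c_0}KZ_1-Z_2\le I_K\le\frac{C_0}KZ_1-Z_2 .$$
The values of $\alpha$ for $p$ and for its conjugate exponent add up to $D/2$. So Hölder's inequality and (9) give $|I_K|\le C(K)E_p(t)$.

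Taking $K=1$ and then $K=2C_0/c_0$, we obtain
$$c_0Z_1\le Z_2+CE_p(t),\qquad Z_2\le\tfrac12c_0Z_1+CE_p(t).$$
Together these give $Z(t)\le CE_p(t)$. Then Lemma 6 and (11) give
$$W(t)\le C\|v\|_p/N_p(t)\le C\big(E_p(t)+Z(t)\big)\le CE_p(t).$$

**Proof of Theorem C(3).** The first two terms in part 1 tend to zero by dominated convergence, so $W(t)\to0$ is sufficient. It is necessary by part 2. ∎

**Proof of Corollary D.** On $\mathbb Z$ we have $\alpha\le\frac12$. Suppose $a(s)=O(1/s)$ and let $0<\eta<\frac12$. Bound the $\ell^q$ norm in $W$ by the $\ell^1$ norm, and split the integral at $(1-\eta)t$. For large $t$, with constants now depending on $a$,
$$W(t)\le Ct^\alpha\int_{t/2}^t\frac{a(s)\,ds}{(1+t-s)^\alpha}\le C\eta^{-\alpha}\int_{t/2}^\infty a+C\eta^{1-\alpha}.$$
Letting $t\to\infty$ and then $\eta\to0$ gives $W(t)\to0$.

On the other hand, the integrable function $a=\sum_{n\ge1}n^{-2}\mathbf 1_{[2^n-1,2^n]}$ has $W(2^n)\ge2^{n\alpha}n^{-2}$. This is unbounded when $p>1$, which proves part 1.

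Now let $a(s)=(1+s)^{-\gamma}$ and let $D$ be arbitrary. Then $A_j\le C2^jt^{-\gamma}$, with a matching lower bound when $2^{j+1}\le1+t/2$. Also $A_j=0$ when $2^j>1+t/2$. Hence
$$W(t)\asymp\begin{cases}t^{1-\gamma},&\alpha<1,\\ t^{1-\gamma}(\log t)^{1/q},&\alpha=1,\\ t^{\alpha-\gamma},&\alpha>1,\end{cases}\qquad Z(t)\asymp\begin{cases}t^{1-\gamma},&1<\gamma<2,\\ t^{-1}\log t,&\gamma=2,\\ t^{-1},&\gamma>2.\end{cases}$$
Part 3 and the bound in part 2 now follow from Theorem C. The exponent $\gamma-1$ is attained by $f=0$, $g=a\delta_0$, by Theorem C(2), when $\gamma\le\frac32$. The exponent $\frac12$ is attained by $f=\delta_1$, $g=0$, by Theorem B(2). ∎
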